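\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\Le}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the area-strict Gamma-convergence of non-local approximations of the total variation
\footnote{{\bf 2020 Mathematics Subject Classification}: 26B30, 49J45
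\hfill\break{\it Keywords\,}: Function of bounded variation, non-local functional, area-strict convergence, Gamma-convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lahti and Li determined the $\Gamma$-limit, with respect to area-strict convergence, of the non-local functionals of Brezis, Seeger, Van Schaftingen and Yung. We give a short proof that uses textbook facts about BV functions and no earlier result about these functionals. The main tool is a telescoping argument for truncated difference quotients.
\end{abstract}

\section{Introduction}

Fix $n\ge1$ and $\gamma>0$. Given an open set $\Om\subset\R^n$, a measurable $u\colon\Om\to\R$ and $\lambda>0$, put
\begin{align*}
E_{\gamma,\lambda}(u,\Om)&:=\{(x,y)\in\Om\times\Om\colon |u(x)-u(y)|>\lambda|x-y|^{1+\gamma}\},\\
F_{\gamma,\lambda}(u,\Om)&:=\lambda\iint_{E_{\gamma,\lambda}(u,\Om)}|x-y|^{\gamma-n}\id x\id y.
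\end{align*}
With $C_n:=\int_{\Sp^{n-1}}|\sigma_1|\id\sigma$, the behavior of $F_{\gamma,\lambda}$ as $\lambda\to\infty$ is governed by
\[
\Phi(u,\Om):=\frac{C_n}{\gamma}|D^au|(\Om)+\frac{C_n}{\gamma+1}|D^su|(\Om),
\]
which is taken to be $\infty$ when $u$ has infinite variation in $\Om$.

The case $\gamma=n$ goes back to \cite{BVSY}. Brezis, Seeger, Van Schaftingen and Yung \cite{BSSY} treated general $\gamma$ and proved the weak-type estimate $F_{\gamma,\lambda}(u,\R^n)\le C|Du|(\R^n)$. Picenni \cite{Pic} showed that $F_{\gamma,\lambda}(u,\R^n)\to\Phi(u,\R^n)$ when $Du$ is a finite measure without Cantor part. If a Cantor part is present, the limit need not exist, but Lahti \cite{Lah} proved that the lower limit is still at least $\Phi$. For $L^1_\loc$-convergence, Gobbino and Picenni \cite{GP} bounded the $\Gamma$-liminf from below by a multiple of the total variation. Recently Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ1,LYYYZ2} showed that this $\Gamma$-limit exists and is such a multiple, with a constant defined by a cell problem. In particular it is not $\Phi$. Lahti and Li had found that $\Phi$ is the $\Gamma$-limit for a finer notion of convergence.

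\begin{theorem}[Lahti--Li \cite{LL}]\label{thm:main}
If $\Om$ is $\R^n$ or a bounded Lipschitz domain, then $F_{\gamma,\lambda}(\cdot,\Om)$ $\Gamma$-converges to $\Phi(\cdot,\Om)$ as $\lambda\to\infty$, with respect to area-strict convergence.
\end{theorem}

The definitions are given in Section \ref{sec:def}. On $\R^n$ the area of a graph is infinite and has to be normalized; see Remark \ref{rmk:Rn}.

The proof in \cite{LL}, the only one we know of, uses generalized Young measures and the slicing of area-strict convergence. It also imports four substantial results: the weak-type estimate of \cite{BSSY}, the sharp inequality for monotone functions of \cite{Lah}, the theorem of \cite{GP}, and the limit formula of \cite{Pic}. The proof below quotes none of these.

The main observation is that, on an interval, the functional is comparable to the increments across scales of the two quantities
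\[
\frac1h\int\big(|u(x+h)-u(x)|-\lambda h^{1+\gamma}\big)_+\id x,
\qquad
\frac1h\int\min\big\{|u(x+h)-u(x)|,\lambda h^{1+\gamma}\big\}\id x .
\]
These increments telescope when integrated against $\mathrm dh/h$. The first quantity gives the weak-type estimate. For the second, comparing the scales $h$ and $\theta h$ gives a lower bound with constant $\log\theta/(\theta^{1+\gamma}-1)$. The choice $\theta=2$ is always allowed and yields the constant of \cite{GP}. For monotone functions every $\theta>1$ is allowed, and $\theta\to1$ yields the sharp constant $1/(\gamma+1)$ of \cite{Lah}. One differentiation of measures then gives both terms of $\Phi$. For the upper bound we round a mollification of $u$ to a staircase near the singular set and estimate its energy directly.

Several ingredients are borrowed. Perturbing the functional by the triangle inequality comes from \cite{BSSY}, and comparing with a monotone function from \cite{Lah,LL}. Averaging over dyadic scales is the idea behind the combinatorial proof in \cite{GP}, and truncated differences along dyadic scales also appear in \cite{DYYZ}. The reduction to lines follows \cite{AGMP,Pic}. The differentiation step is the blow-up method of Fonseca and M\"uller \cite{FM}; blow-ups are applied to these functionals in \cite{LYYYZ1}. Lemma \ref{lem:excess} is an elementary substitute for Reshetnyak's continuity theorem. Replacing the singular part by jumps, through a cutoff and the coarea formula, is the strategy of \cite{LL}, and our count of the pairs that straddle a jump is modeled on the one-dimensional computation in \cite{Pic}.

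\section{Definitions}\label{sec:def}

\subsection{Notation and standard facts}

Functions are real-valued Borel representatives, $\Le^n$ is Lebesgue measure, and $\mathrm d\sigma$ is surface measure on $\Sp^{n-1}$. Thus $\int_{\Sp^{n-1}}|\sigma\cdot\xi|\id\sigma=C_n|\xi|$ for $\xi\in\R^n$. For $U$ open, $\dot\BV(U)$ consists of those $v\in L^1_\loc(U)$ whose variation $\Var(v,U)=|Dv|(U)$ is finite, and $\BV(U)=\dot\BV(U)\cap L^1(U)$. We write $Dv=D^av+D^sv$ for the Lebesgue decomposition, with $D^av=\nabla v\,\Le^n$. Positive and negative parts of numbers and measures carry the subscripts $\pm$.

For $\sigma\in\Sp^{n-1}$ and $z\in\sigma^\perp$, let $U_z:=\{t\colon z+t\sigma\in U\}$ and $v_z(t):=v(z+t\sigma)$. If $v\in\BV(U)$, then $v_z\in\BV(U_z)$ for a.e.\ $z$, and
\begin{equation}\label{eq:slice}
(\sigma\cdot Dv)_\pm(U)=\int_{\sigma^\perp}(Dv_z)_\pm(U_z)\id z;
\end{equation}
see \cite[Section 3.11]{AFP}. Consequently, for $h>0$,
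\begin{equation}\label{eq:transl}
\int_{\{x\colon[x,x+h\sigma]\subset U\}}|v(x+h\sigma)-v(x)|\id x\le h\,|\sigma\cdot Dv|(U).
\end{equation}
We also use Besicovitch's differentiation theorem, the coarea formula, and the extension theorem and Poincar\'e inequality on Lipschitz domains. All are in \cite{AFP}, and we recall them where they are needed.

\subsection{Area-strict convergence and $\Gamma$-convergence}

For $v\in\dot\BV(U)$ let
\[
\A(v,U):=\int_U\big(\sqrt{1+|\nabla v|^2}-1\big)\id x+|D^sv|(U),
\]
and let $\A(v,U):=\infty$ for all other $v\in L^1_\loc(U)$. If $U$ is bounded, $\A(v,U)+\Le^n(U)$ is the usual area functional, that is, the total variation in $U$ of the $\R^{n+1}$-valued measure $(Dv,\Le^n)$. It is therefore lower semicontinuous in $L^1_\loc(U)$. By exhaustion, for any open $U$, the functional $\A(\cdot,U)$ is lower semicontinuous at every $v\in\dot\BV(U)$.

\begin{definition}\label{def:AS}
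A family or sequence $u_\lambda$ converges to $u$ \emph{area-strictly} in $\Om$ if $u_\lambda\to u$ in $L^1_\loc(\Om)$ and $\A(u_\lambda,\Om)\to\A(u,\Om)$ as $\lambda\to\infty$.
\end{definition}

Theorem \ref{thm:main} makes two assertions about each $u\in L^1_\loc(\Om)$. First, every family $u_\lambda$ converging area-strictly to $u$ satisfies $\liminf_{\lambda\to\infty} F_{\gamma,\lambda}(u_\lambda,\Om)\ge\Phi(u,\Om)$. Second, some such family satisfies $\limsup_{\lambda\to\infty} F_{\gamma,\lambda}(u_\lambda,\Om)\le\Phi(u,\Om)$.

\section{Lower bound}

\subsection{Area-strict convergence on balls}

Let $u_k,u\in\dot\BV(\Om)$, and write the polar decompositions
\[
m_k:=(Du_k,\Le^n)=\zeta_k|m_k|,\qquad m:=(Du,\Le^n)=\zeta|m|,
\]
where $\zeta_k$ and $\zeta$ take values in $\Sp^n$. Call an open ball $B\Subset\Om$ \emph{admissible} if $|m|(\partial B)=0$. Around a given center, all but countably many small radii are admissible. Area-strict convergence enters the lower bound only through the next lemma.

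\begin{lemma}\label{lem:excess}
If $u_k\to u$ area-strictly in $\Om$, then for every admissible ball $B$ and every $e\in\Sp^n$,
\[
\limsup_{k\to\infty}\int_B|\zeta_k-e|\id|m_k|\le|m|(B)\left(2-2e\cdot\frac{m(B)}{|m|(B)}\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
Lower semicontinuity in $B$ and in $\Om\setminus\overline B$, together with convergence of $\A(u_k,\Om)$, forces $\A(u_k,B)\to\A(u,B)$. Hence $|m_k|(B)\to|m|(B)$. Take an admissible $B'\Subset B$ and $\varphi\in C_c^1(B;[0,1])$ with $\varphi=1$ on $B'$. Since $\int\varphi\id m_k\to\int\varphi\id m$, we get $\limsup_k|m_k(B)-m(B)|\le2|m|(B\setminus B')$. Letting $B'$ increase to $B$ shows that $m_k(B)\to m(B)$. It remains to pass to the limit in the Cauchy--Schwarz inequality
\[
\left(\int_B|\zeta_k-e|\id|m_k|\right)^2\le|m_k|(B)\,\big(2|m_k|(B)-2e\cdot m_k(B)\big).\qedhere
\]
\end{proof}

\subsection{Lower bound in one dimension}

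In this subsection $I=(a,b)$ is a bounded interval. For $h>0$ let $I_h:=\{x\colon[x,x+h]\subset I\}$ and $\Delta_hv(x):=v(x+h)-v(x)$. Set
\[
N(h):=\Le^1\big(\{x\in I_h\colon|\Delta_hv(x)|>\lambda h^{1+\gamma}\}\big),
\qquad
G_\lambda(v,I):=\int_0^\infty\lambda h^\gamma N(h)\,\frac{\mathrm dh}h ,
\]
so that $G_\lambda=\frac12F_{\gamma,\lambda}$. We use the constants
\[
c_1:=\frac{\log2}{1-2^{-\gamma}},\qquad c_2:=\frac{\log2}{2^{1+\gamma}-1}.
\]

\begin{lemma}\label{lem:weak}
For $v,w\in\BV(I)$ and $\lambda,\eps>0$, we have $G_\lambda(v,I)\le c_1|Dv|(I)$ and
\begin{equation}\label{eq:perturb}
\frac{G_{(1+\eps)\lambda}(w,I)}{1+\eps}\le G_\lambda(v,I)+\frac{c_1}{\eps}|D(w-v)|(I).
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
P(h):=\int_{I_h}\left(\frac{|\Delta_hv|}{h}-\lambda h^\gamma\right)_+\id x.
\]
Then $0\le P\le|Dv|(I)$ by \eqref{eq:transl}, and $P(h)=0$ for large $h$. A difference quotient of step $h$ is the mean of two of step $h/2$. So, by convexity,
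\[
P(h/2)\ge\int_{I_h}\left(\frac{|\Delta_hv|}{h}-\lambda(h/2)^\gamma\right)_+\id x
\ge P(h)+(1-2^{-\gamma})\lambda h^\gamma N(h).
\]
Integrating over $(r,\infty)$ against $\mathrm dh/h$ gives
\[
(1-2^{-\gamma})\int_r^\infty\lambda h^\gamma N(h)\,\frac{\mathrm dh}h
\le\int_{r/2}^rP(h)\,\frac{\mathrm dh}h\le|Dv|(I)\log2 .
\]
The first claim follows as $r\to0$. If $|\Delta_hw|>(1+\eps)t$, then $|\Delta_hv|>t$ or $|\Delta_h(w-v)|>\eps t$. Thus the left side of \eqref{eq:perturb} is at most $G_\lambda(v,I)+\eps^{-1}G_{\eps\lambda}(w-v,I)$, and the first claim applies to the last term.
\end{proof}

\begin{lemma}\label{lem:key}
Let $w_k\colon I\to\R$ be measurable, let $\lambda_k\to\infty$, and put
\[
V:=\liminf_{h\to0}\frac1h\int_{I_h}\liminf_{k\to\infty}|\Delta_hw_k|\id x.
\]
Then $\liminf_kG_{\lambda_k}(w_k,I)\ge c_2V$. If every $w_k$ is nondecreasing, then $c_2$ can be replaced by $1/(\gamma+1)$.
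\end{lemma}

\begin{proof}
For a single function $v$, define
\[
M(h,t):=\frac1h\int_{I_h}\min\{|\Delta_hv|,t\}\id x.
\]
We claim that
\begin{equation}\label{eq:scale}
M(\theta h,t)\le M(h,t)\qquad\text{for all }h,t>0
\end{equation}
if $\theta=2$, and also for every $\theta>1$ if $v$ is nondecreasing.

For $\theta=2$ this is the triangle inequality for the metric $\min\{|\alpha-\beta|,t\}$. If $v$ is nondecreasing, then
\[
\min\{\Delta_hv(x),t\}=\Le^1\big(\{s\colon v(x)<s\le v(x+h),\ v(x)\ge s-t\}\big).
\]
Let $p(s):=\sup(\{a\}\cup\{x\in I\colon v(x)<s\})$. For fixed $s$ and all but two $x\in I_h$, the condition $v(x)<s\le v(x+h)$ says that $x=p(s)-\tau h$ with $0<\tau<1$. By Fubini's theorem, $M(h,t)$ is thus the area of the set of $(s,\tau)\in\R\times(0,1)$ for which
\[
[\,p(s)-\tau h,\ p(s)+(1-\tau)h\,]\subset I\qquad\text{and}\qquad v(p(s)-\tau h)\ge s-t.
\]
This set shrinks as $h$ grows, which proves the claim.

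Now assume \eqref{eq:scale} and let $T(h):=M(h,\lambda h^{1+\gamma})$. Raising the truncation level affects only the points counted by $N(h)$, so
\[
T(\theta h)\le M(h,\theta^{1+\gamma}\lambda h^{1+\gamma})\le T(h)+(\theta^{1+\gamma}-1)\lambda h^\gamma N(h).
\]
Since $T(h)\le(b-a)\lambda h^\gamma$, we may integrate over $(0,r)$ against $\mathrm dh/h$ and cancel, obtaining
\[
\int_r^{\theta r}T(h)\,\frac{\mathrm dh}h\le(\theta^{1+\gamma}-1)\,G_\lambda(v,I).
\]
Take $v=w_k$ and $\lambda=\lambda_k$. Let $k\to\infty$ using Fatou's lemma, which removes the truncation, and then let $r\to0$. The result is
\[
\liminf_{k\to\infty}G_{\lambda_k}(w_k,I)\ge\frac{\log\theta}{\theta^{1+\gamma}-1}\,V.
\]
Choose $\theta=2$ in general, and let $\theta\to1$ in the monotone case.
\end{proof}

\begin{proposition}\label{prop:1d}
Let $v_k\to v$ a.e.\ in $I$, with $v\in L^1(I)$, and let $\lambda_k\to\infty$. Then
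\begin{equation}\label{eq:1d-var}
\liminf_{k\to\infty}G_{\lambda_k}(v_k,I)\ge c_2\Var(v,I).
\end{equation}
If $v_k,v\in\BV(I)$, then for all $\eps>0$ and $\xi\in\R$,
\begin{align}
\liminf_{k\to\infty}\Big[G_{\lambda_k}(v_k,I)+\frac{c_1}\eps(Dv_k)_\mp(I)\Big]&\ge\frac{\pm Dv(I)}{(1+\eps)(\gamma+1)},\label{eq:1d-mono}\\
\liminf_{k\to\infty}\Big[G_{\lambda_k}(v_k,I)+\frac{c_1}\eps|Dv_k-\xi\Le^1|(I)\Big]&\ge\frac{|\xi|\,\Le^1(I)}{(1+\eps)\gamma}.\label{eq:1d-aff}
\end{align}
\end{proposition}

\begin{proof}
Use Lemma \ref{lem:key} with $w_k=v_k$. For $\varphi\in C_c^1(I)$ with $|\varphi|\le1$ we have $\int v\varphi'=-\lim_{h\to0}h^{-1}\int_{I_h}\varphi\,\Delta_hv\le V$. This gives \eqref{eq:1d-var}.

In \eqref{eq:1d-mono} it is enough to treat the upper signs, since $v_k$ can be replaced by $-v_k$. The functions $w_k(x):=(Dv_k)_+((a,x))$ are nondecreasing, and $\Delta_hw_k\ge\Delta_hv_k$ a.e. Hence for these functions
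\[
V\ge\lim_{h\to0}\frac1h\int_{I_h}\Delta_hv\id x=v(b-)-v(a+)=Dv(I).
\]
As $|D(w_k-v_k)|=(Dv_k)_-$, the claim follows from \eqref{eq:perturb} and Lemma \ref{lem:key}.

For \eqref{eq:1d-aff}, apply \eqref{eq:perturb} with $w(x):=\xi x$, noting that
\[
G_\lambda(w,I)=\lambda\int_0^{(|\xi|/\lambda)^{1/\gamma}}h^{\gamma-1}(b-a-h)_+\id h\to\frac{|\xi|(b-a)}\gamma\qquad\text{as }\lambda\to\infty.\qedhere
\]
\end{proof}

\subsection{Higher dimensions}

\begin{theorem}\label{thm:lower}
If $\Om\subset\R^n$ is open and $u_\lambda\to u$ area-strictly in $\Om$, then
\[
\liminf_{\lambda\to\infty}F_{\gamma,\lambda}(u_\lambda,\Om)\ge\Phi(u,\Om).
\]
\end{theorem}

\begin{proof}
We may assume that the lower limit $\ell$ is finite. Choose $\lambda_k\to\infty$ along which it is attained and such that $u_k:=u_{\lambda_k}\to u$ a.e. For $\sigma\in\Sp^{n-1}$ let
\[
g_k^\sigma(x):=\lambda_k\int_0^\infty\one_{E_{\gamma,\lambda_k}(u_k,\Om)}(x,x+h\sigma)\,h^{\gamma-1}\id h,
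\qquad
\ell(\sigma):=\liminf_{k\to\infty}\int_\Om g_k^\sigma\id x.
\]
Polar coordinates and Fatou's lemma give
\begin{equation}\label{eq:directions}
\int_{\Sp^{n-1}}\ell(\sigma)\id\sigma\le\ell.
\end{equation}
Fix $\sigma$ with $\ell(\sigma)<\infty$. For a.e.\ $z\in\sigma^\perp$ we have $u_z\in L^1_\loc(\Om_z)$ and $(u_k)_z\to u_z$ a.e. Moreover, for each open interval $I\Subset\Om_z$,
\begin{equation}\label{eq:line}
G_{\lambda_k}((u_k)_z,I)\le\int_I g_k^\sigma(z+t\sigma)\id t.
\end{equation}

\emph{Step 1: $u$ has finite variation.} Let $\varphi\in C_c^1(\Om)$ with $|\varphi|\le1$. The support of $\varphi_z$ is covered by finitely many disjoint open intervals $I\Subset\Om_z$. Sum \eqref{eq:1d-var} over them, use \eqref{eq:line}, and integrate in $z$. By Fatou's lemma,
\[
c_2\int_\Om u\,\partial_\sigma\varphi\id x\le\ell(\sigma).
\]
By \eqref{eq:directions}, there are $n$ linearly independent directions with $\ell(\sigma)<\infty$. Hence $u\in\dot\BV(\Om)$. Discarding finitely many terms, we also have $u_k\in\dot\BV(\Om)$, so Lemma \ref{lem:excess} is available.

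\emph{Step 2: estimates on balls.} Pass to a subsequence, depending on $\sigma$, for which $\int_\Om g_k^\sigma\id x\to\ell(\sigma)$ and $g_k^\sigma\Le^n$ converges weakly* in $\Om$ to a measure $\mu$. Then $\mu(\Om)\le\ell(\sigma)$, and $\limsup_k\int_Bg_k^\sigma\id x\le\mu(\overline B)$ for every ball $B\Subset\Om$. Apply \eqref{eq:1d-mono} and \eqref{eq:1d-aff} on the intervals $B_z$ and integrate in $z$. Use \eqref{eq:line}, Fatou's lemma, and \eqref{eq:slice} for the functions $u$, $u_k$ and $u_k(x)-\xi\,\sigma\cdot x$. This gives
\begin{align}
\frac{\pm\sigma\cdot Du(B)}{(1+\eps)(\gamma+1)}&\le\mu(\overline B)+\frac{c_1}\eps\limsup_{k\to\infty}\,(\sigma\cdot Du_k)_\mp(B),\label{eq:ball-mono}\\
\frac{|\xi|\,\Le^n(B)}{(1+\eps)\gamma}&\le\mu(\overline B)+\frac{c_1}\eps\limsup_{k\to\infty}|\sigma\cdot Du_k-\xi\Le^n|(B).\label{eq:ball-aff}
\end{align}

\emph{Step 3: differentiation.} Write vectors of $\R^{n+1}$ as $e=(e',e^0)\in\R^n\times\R$, so that $Du_k=\zeta_k'|m_k|$ and $\Le^n=\zeta_k^0|m_k|$. Let $f$ be the density of the absolutely continuous part of $\mu$ with respect to $|m|$. By Besicovitch's theorem \cite[Theorem 2.22]{AFP}, $|m|$-a.e.\ $x\in\Om$ satisfies
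\[
\frac{m(B)}{|m|(B)}\to\zeta(x)=:e\qquad\text{and}\qquad\frac{\mu(\overline B)}{|m|(B)}\to f(x)
\]
as admissible balls $B$ centered at $x$ shrink to $x$. Fix such an $x$. By Lemma \ref{lem:excess},
\begin{equation}\label{eq:small}
\limsup_{k\to\infty}\int_B|\zeta_k-e|\id|m_k|=o(|m|(B)).
\end{equation}
Choose the sign for which $\pm\sigma\cdot e'\ge0$. Then $(\sigma\cdot\zeta_k')_\mp\le|\zeta_k-e|$, so the last term of \eqref{eq:ball-mono} is $o(|m|(B))$ by \eqref{eq:small}. If $e^0>0$, choose $\xi:=\sigma\cdot e'/e^0$. Then $|\sigma\cdot\zeta_k'-\xi\zeta_k^0|\le(1+|\xi|)|\zeta_k-e|$, so the same is true of the last term of \eqref{eq:ball-aff}. Divide both inequalities by $|m|(B)$, shrink $B$, and then let $\eps\to0$. We find
\[
f(x)\ge\frac{|\sigma\cdot e'|}{\gamma+1},\qquad\text{and}\qquad f(x)\ge\frac{|\xi|e^0}\gamma=\frac{|\sigma\cdot e'|}\gamma\quad\text{if }e^0>0.
\]
Therefore
\[
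\ell(\sigma)\ge\int_\Om f\id|m|\ge\frac1\gamma\int_{\{\zeta^0>0\}}|\sigma\cdot\zeta'|\id|m|+\frac1{\gamma+1}\int_{\{\zeta^0=0\}}|\sigma\cdot\zeta'|\id|m|.
\]
Since $\Le^n=\zeta^0|m|$, the restrictions of $Du=\zeta'|m|$ to $\{\zeta^0>0\}$ and $\{\zeta^0=0\}$ are $D^au$ and $D^su$. Integrating in $\sigma$ and using \eqref{eq:directions}, we conclude that $\ell\ge\Phi(u,\Om)$.
\end{proof}

\section{Upper bound}

\begin{theorem}\label{thm:upper}
Let $\Om$ be $\R^n$ or a bounded Lipschitz domain, and let $u\in\dot\BV(\Om)$. There are functions $u_\lambda$ converging to $u$ area-strictly in $\Om$ with
\[
\limsup_{\lambda\to\infty}F_{\gamma,\lambda}(u_\lambda,\Om)\le\Phi(u,\Om).
\]
In addition, $\|u_\lambda-u\|_{L^1(\Om)}\to0$ and $|Du_\lambda|(\Om)\to|Du|(\Om)$.
\end{theorem}

\begin{proof}
If $\Om$ is bounded, the Poincar\'e inequality $\inf_{c\in\R}\|v-c\|_{L^1(\Om)}\le C|Dv|(\Om)$ \cite[Theorem 3.44]{AFP}, applied to the truncations of $u$, shows that $u\in L^1(\Om)$. Then $u$ has an extension in $\BV(\R^n)$ with $|Du|(\partial\Om)=0$ \cite[Proposition 3.21]{AFP}. So in both cases we may assume that $u\in\dot\BV(\R^n)$ and $|Du|(\partial\Om)=0$. Fix $\eps>0$.

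\emph{Step 1: construction.} Choose a compact $\Le^n$-null set $K\subset\Om$ with $|D^su|(\Om\setminus K)<\eps$, and an open set $U$ with $K\subset U\Subset\Om$ and $|D^au|(U)<\eps$. Take $\eta\in C_c^\infty(U;[0,1])$ equal to $1$ near $K$, and $\delta>0$ with $\delta\int(\eta+|\nabla\eta|)\id x<\eps$.

Let $v:=\rho_\kappa*u$, where $\rho_\kappa$ is a standard mollifier of radius $\kappa\le1$. As $\kappa\to0$, both $v-u$ and $\rho_\kappa*\nabla u-\nabla u$ tend to $0$ in $L^1(\R^n)$. Also $\limsup_{\kappa\to0}\int_A\rho_\kappa*|D^su|\id x\le|D^su|(\overline A)$ for every Borel set $A$. Using this for $A=U$ and $A=\Om\cap\{\eta<1\}$, we can fix $\kappa$ so that
\begin{equation}\label{eq:moll}
\|v-u\|_{L^1(\R^n)}<\eps,\qquad
\int_U|\nabla v|\id x<|D^su|(\Om)+\eps,\qquad
\int_\Om|(1-\eta)\nabla v-\nabla u|\id x<2\eps.
\end{equation}
Note that
\begin{equation}\label{eq:dom}
\sup_{B(x,1)}|\nabla v|\le\|\rho_\kappa\|_\infty|Du|(B(x,2)),
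\end{equation}
and that the right side is a bounded and integrable function of $x\in\R^n$.

For $t\in(0,\delta)$ consider the staircase $S:=t+\delta\lceil(v-t)/\delta\rceil$, which satisfies $0\le S-v<\delta$. In $U$ it is a constant plus a finite sum of functions $\delta\one_{\{v>t+j\delta\}}$ with $j\in\mathbb Z$. The coarea formula \cite[Theorem 3.40]{AFP} gives
\[
\frac1\delta\int_0^\delta\sum_{j\in\mathbb Z}\delta\Var(\one_{\{v>t+j\delta\}},U)\id t=\int_U|\nabla v|\id x.
\]
So we can fix $t$ such that $S\in\BV(U)$ and
\begin{equation}\label{eq:stair}
|DS|(U)<|D^su|(\Om)+\eps.
\end{equation}
Define $w:=v+\eta(S-v)$. Then $Dw=[(1-\eta)\nabla v+(S-v)\nabla\eta]\Le^n+\eta\,DS$, and \eqref{eq:moll} and \eqref{eq:stair} give $|Dw-D^au|(\Om)\le|D^su|(\Om)+4\eps$. Since $\sqrt{1+|\cdot|^2}$ is $1$-Lipschitz, we obtain
\begin{equation}\label{eq:close}
\|w-u\|_{L^1(\Om)}<2\eps,\qquad\A(w,\Om)\le\A(u,\Om)+4\eps,\qquad|Dw|(\Om)\le|Du|(\Om)+4\eps.
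\end{equation}

\emph{Step 2: the energy of $w$.} Let $L:=\sup|\nabla v|$, and let $r=r(\lambda)$ be the positive solution of $\lambda r^{1+\gamma}=Lr+\delta$. As $\lambda\to\infty$, we have $r\to0$ and $\lambda r^{1+\gamma}\to\delta$. Take $\lambda$ so large that $r<\min\{1,\operatorname{dist}(\operatorname{spt}\eta,\R^n\setminus U)\}$.

Let $(x,y)\in E_{\gamma,\lambda}(w,\Om)$, with $y=x+h\sigma$ and $\sigma\in\Sp^{n-1}$. Since $0\le w-v\le\delta$, we have $\lambda h^{1+\gamma}<Lh+\delta$, and so $h<r$. Write
\begin{align*}
w(y)-w(x)={}&(1-\eta(x))(v(y)-v(x))+(\eta(y)-\eta(x))(S(y)-v(y))\\
&+\eta(x)(S(y)-S(x)).
\end{align*}
If the last term is not zero, then $[x,y]\subset U$ and $|S(y)-S(x)|\ge\delta$. For fixed $h$ and $\sigma$, by \eqref{eq:transl}, such points $x$ form a set of measure at most $h\delta^{-1}|\sigma\cdot DS|(U)$. If the last term is zero, then
\[
\lambda h^\gamma<H_r(x,\sigma):=(1-\eta(x))\sup_{B(x,r)}|\partial_\sigma v|+\delta\sup_{B(x,r)}|\partial_\sigma\eta|.
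\]
Integrating over these two kinds of pairs in polar coordinates, we get
\[
F_{\gamma,\lambda}(w,\Om)\le\frac{\lambda r^{1+\gamma}}{\delta}\,\frac{C_n}{\gamma+1}|DS|(U)+\frac1\gamma\int_{\Sp^{n-1}}\int_\Om H_r(x,\sigma)\id x\id\sigma.
\]
By \eqref{eq:dom} and dominated convergence, the double integral tends to $C_n\int_\Om[(1-\eta)|\nabla v|+\delta|\nabla\eta|]\id x$. With \eqref{eq:moll} and \eqref{eq:stair}, this yields
\begin{equation}\label{eq:energy}
\limsup_{\lambda\to\infty}F_{\gamma,\lambda}(w,\Om)\le\frac{C_n}{\gamma+1}\big(|D^su|(\Om)+\eps\big)+\frac{C_n}\gamma\big(|D^au|(\Om)+3\eps\big).
\end{equation}

\emph{Step 3: diagonalization.} Let $w_k$ be the function $w$ obtained for $\eps=1/k$. By \eqref{eq:close} and lower semicontinuity, $w_k\to u$ area-strictly, $\|w_k-u\|_{L^1(\Om)}\to0$, and $|Dw_k|(\Om)\to|Du|(\Om)$. By \eqref{eq:energy} there is a strictly increasing sequence $\lambda_k\to\infty$ with $F_{\gamma,\lambda}(w_k,\Om)\le\Phi(u,\Om)+4C_n/(\gamma k)$ for all $\lambda\ge\lambda_k$. Set $u_\lambda:=w_k$ for $\lambda_k\le\lambda<\lambda_{k+1}$, and $u_\lambda:=w_1$ for $\lambda<\lambda_1$.
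\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Theorem \ref{thm:lower}. The upper bound is Theorem \ref{thm:upper} when $u\in\dot\BV(\Om)$. Otherwise $\Phi(u,\Om)=\infty$, and $u_\lambda:=u$ will do.
\end{proof}

\begin{remark}\label{rmk:Rn}
For bounded $\Om$, Definition \ref{def:AS} is equivalent to the definition in \cite{LL}, where the constant $1$ is not subtracted from the integrand. On $\R^n$ the unnormalized area is infinite for every function. Read literally, that definition would then reduce to $L^1_\loc$-convergence, for which the $\Gamma$-limit is not $\Phi$, as the closing remark of \cite{LL} shows. So some normalization is necessary.

The proof above covers the other natural readings as well. The lower bound uses only $L^1_\loc$-convergence and, when $u\in\dot\BV(\R^n)$, convergence of the area on admissible balls. The recovery family has these properties, and it also converges strictly, with $u_\lambda-u\to0$ in $L^1(\R^n)$. Hence Theorem \ref{thm:main} remains true on $\R^n$ if area-strict convergence is understood locally, or if strict convergence is required in addition.
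\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara,
\textit{Functions of bounded variation and free discontinuity problems},
Oxford University Press, 2000.

\bibitem{AGMP} C. Antonucci, M. Gobbino, M. Migliorini, and N. Picenni,
\textit{Optimal constants for a nonlocal approximation of Sobolev norms and total variation},
Anal. PDE 13 (2020), 595--625.

\bibitem{BSSY} H. Brezis, A. Seeger, J. Van Schaftingen, and P.-L. Yung,
\textit{Families of functionals representing Sobolev norms},
Anal. PDE 17 (2024), 943--979.

\bibitem{BVSY} H. Brezis, J. Van Schaftingen, and P.-L. Yung,
\textit{A surprising formula for Sobolev norms},
Proc. Natl. Acad. Sci. USA 118 (2021), e2025254118.

\bibitem{DYYZ} F. Dai, D. Yang, W. Yuan, and Y. Zhao,
\textit{Sharp truncated difference estimates for nonlocal nonconvex functionals defined by superlevel sets},
arXiv:2610.04259.

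\bibitem{FM} I. Fonseca and S. M\"uller,
\textit{Relaxation of quasiconvex functionals in $BV(\Omega,\R^p)$ for integrands $f(x,u,\nabla u)$},
Arch. Rational Mech. Anal. 123 (1993), 1--49.

\bibitem{GP} M. Gobbino and N. Picenni,
\textit{Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms},
J. Funct. Anal. 289 (2025), 111106.

\bibitem{Lah} P. Lahti,
\textit{A sharp lower bound for a class of non-local approximations of the total variation},
Math. Ann. 392 (2025), 469--486.

\bibitem{LL} P. Lahti and Z. Li,
\textit{Non-local functionals, total variation, and Gamma-convergence with respect to area-strict convergence},
arXiv:2502.06613.

\bibitem{LYYYZ1} X. Lin, D. Yang, S. Yang, W. Yuan, and Y. Zhang,
\textit{$\Gamma$-convergence of weak-type nonlocal functionals on bounded domains},
arXiv:2608.18414.

\bibitem{LYYYZ2} X. Lin, D. Yang, S. Yang, W. Yuan, and Y. Zhang,
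\textit{Gamma-convergence of weak-type nonlocal functionals},
arXiv:2610.07001.

\bibitem{Pic} N. Picenni,
\textit{New estimates for a class of non-local approximations of the total variation},
J. Funct. Anal. 287 (2024), 110419.

\end{thebibliography}
\end{document}
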